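\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\ent}{\mathrm e(\mathcal F)}

\begin{document}

\title[Concentration for birth and death models]{Concentration for birth and death models in a large population limit: a proof by independent families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The adaptive estimation theory of Boumezoued, Hoffmann and Jeunesse for age-structured populations rests on a concentration inequality around the solution of the McKendrick Von Foerster equation. We give a short and elementary proof of this inequality. Given the initial state, the population is a sum of independent families, each contained in a Yule tree whose birth times have an explicit law. This yields the right variance for kernel weights in one step. The proof needs no support condition and allows narrower kernels. We also show that two hypotheses of the printed statement must be amended; both correspond to restrictions that the original proof uses.
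\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Setting}
Consider first $N$ independent ages with a bounded density. By Bernstein's inequality, the empirical mean of a weight $w$ differs from its expectation by a term of order $N^{-1/2}|w|_2+N^{-1}|w|_\infty$, with exponential tails. For a kernel $w=h^{-1}K(h^{-1}\cdot)$ with $Nh\geq 1$, this is the familiar order $(Nh)^{-1/2}$.

Now let the individuals grow older, give birth at rate $b(t,a)$ and die at rate $\mu(t,a)$, where $t\in[0,T]$ is time and $a\in\R_+$ is age. Let $Z_t^N$ put mass $N^{-1}$ at the age of each living individual. For large $N$, this measure is close to $g(t,a)da$, where
\begin{equation}\label{eq pde}
\left\{
\begin{array}{l}
\partial_tg+\partial_ag+\mu g=0,\\[1mm]
g(0,a)=g_0(a),\quad g(t,0)=\int_0^\infty b(t,a)g(t,a)da.
\end{array}
\right.
\end{equation}
Boumezoued, Hoffmann and Jeunesse \cite[Theorem 6]{BHJ} showed that a deviation bound of the above kind propagates from time $0$ to time $T$, uniformly over a class of test functions. The size of the weight is measured by $|w|_{1,\infty}=(|w|_1|w|_\infty)^{1/2}$, which has the order of $|w|_2$ for kernels. We give a new proof of this theorem.

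\subsection{Motivation}
The oracle inequalities and the adaptive rates of \cite{BHJ} are derived from this result, and its proof \cite[Sections 6 and 8.1]{BHJ} is long. The noise term in the equation for $Z^N$ is not a martingale in $t$. It is treated by one exponential martingale for each terminal time, and these are combined through Riemann sums. Their compensators involve the population itself, so they are localised on events whose probabilities are estimated separately. A chaining theorem then gives a bound in terms of $|w|_\infty$, which is too large for kernels. The argument is therefore run a second time, with new localising events supplied by the first run.

None of this is needed if we centre $Z_t^N$ at its conditional mean given $Z_0^N$. The fluctuation is then a sum of conditionally independent terms, and its variance is bounded by an explicit function of $Z_0^N$ alone.

\subsection{Link with the literature on large population limits}
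The convergence of $Z^N$ is studied by Tran \cite{TRAN}, and central limit theorems for age structures by Fan {\it et al.} \cite{FHJK}. In related models, Della Maestra and Hoffmann \cite{DMH} prove a Bernstein inequality for McKean-Vlasov diffusions by a change of measure, and Fontbona and Mu\~noz-Hern\'andez \cite{FM} obtain rates in bounded Lipschitz distance for branching diffusions by coupling. The closest work remains \cite{BHJ}, and we know of no other proof of its theorem. All our references to \cite{BHJ} concern the arXiv text, which we have not compared with the journal version.

Our ingredients are classical. Summing over independent ancestors is the usual way to use the branching property; see for instance \cite[Lemma 3.4]{LT} for a concentration bound obtained in this way. The law of the birth times in a Yule process goes back to Kendall \cite{KENDALL} and to Neuts and Resnick \cite{NR}. Chaining is due to Kolmogorov and Dudley, see \cite[Chapter 11]{LEDOUX}, and we combine the scales by H\"older's inequality in the manner of Buldygin and Kozachenko \cite{BK}. Our Gr\"onwall estimate is the noiseless part of \cite[Section 6.1]{BHJ}. A dominating pure birth process also appears in \cite[Section 6.2]{BHJ}, where it bounds the total mass.

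\subsection{Results and organisation of the paper}
Section \ref{sec model} describes the model and states the result, Theorem \ref{thm main}, together with a bound valid for every $N$ from which it follows. Section \ref{sec proof} contains the whole proof. It uses no concentration or chaining theorem, and no result of \cite{BHJ}.

Read literally, \cite[Theorem 6]{BHJ} is false in two situations that its proof does not treat: weights that change sign, and initial rates much smaller than $N^{-1}$. Theorem \ref{thm main} contains the printed statement outside these situations and a corrected statement in both of them. The counterexamples are in Section \ref{sec appendix}, on which the proof does not depend.

\section{The population process and its stability}\label{sec model}

\subsection{Notation}

\subsubsection*{Functions and measures}
Let $\mathcal L^\infty$ be the space of bounded measurable functions on $[0,T]\times\R_+$, with the supremum norm $|\cdot|_\infty$. We write $f_t=f(t,\cdot)$ and $\langle\nu,\varphi\rangle=\int\varphi\,d\nu$, and we identify $g_t$ with the measure $g(t,a)da$. A {\it weight} is a bounded measurable function $w:\R\to\R$. Its $L^p$-norm is $|w|_p$, while $|w|$ is its pointwise absolute value. The symbol $\lesssim$ hides a constant independent of $N$.

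\subsubsection*{The exponential norm}
For a real random variable $X$, let
$$\|X\|_\psi=\inf\big\{c>0,\;\E[e^{|X|/c}]\leq2\big\}.$$
This is a norm, it is monotone in $|X|$, and $\|1\|_\psi\leq2$. If $\|X\|_\psi\leq c$ with $c>0$, then $\E[e^{|X|/c}]\leq2$. By Jensen's inequality, for $\theta\geq1$,
\begin{equation}\label{eq jensen}
\E[e^{|X|/c}]\leq2^\theta\quad\text{implies}\quad\|X\|_\psi\leq\theta c.
\end{equation}

\subsection{Construction of the model}

\begin{assumption}\label{H model}
The rates $b,\mu\in\mathcal L^\infty$ are nonnegative, $g_0$ is nonnegative, bounded and integrable, and $NZ_0^N=\sum_{i=1}^n\delta_{a_i}$ is a random finite point measure on $\R_+$.
\end{assumption}

We call the $n$ initial individuals {\it ancestors}, and we write $\E_0$ for expectation given $Z_0^N$. Individuals reproduce and die independently of each other, at rates $b$ and $\mu$. In \cite[Section 2.2]{BHJ} this process is realised with Poisson measures. Only its law matters here, and we realise it by thinning.

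Set $\beta=|b|_\infty$. Given $Z_0^N$, attach to each ancestor a Yule tree, in which nobody dies and everybody has children at rate $\beta$. The ancestor is accepted. A child born at time $s$ to an accepted, living parent of age $a$ is accepted with probability $b(s,a)/\beta$, and all other children are discarded. Accepted individuals die at rate $\mu$. This is done independently for the $n$ ancestors, and $Z_t^N$ records the accepted individuals alive at time $t$.

The conditional mean $\overline Z_t^N=\E_0[Z_t^N]$ has mass at most $e^{\beta T}\langle Z_0^N,1\rangle$. Let $\varphi$ be bounded and measurable. A birth at time $s\leq t$ adds $N^{-1}\varphi(t-s)$ to $\langle Z_t^N,\varphi\rangle$, and a death at time $s$ and age $a$ removes $N^{-1}\varphi(a+t-s)$. Taking expectations, we see that $\nu=\overline Z^N$ solves
\begin{equation}\label{eq mild}
\langle\nu_t,\varphi\rangle=\langle\nu_0,\varphi(\cdot+t)\rangle+\int_0^t\big\langle\nu_s,\;b_s\,\varphi(t-s)-\mu_s\,\varphi(\cdot+t-s)\big\rangle ds.
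\end{equation}
This linear equation is \eqref{eq pde} integrated along its characteristics. The limit $g$ is its solution with initial value $g_0$ and bounded mass on $[0,T]$.

\subsection{Stability of the model}

\subsubsection*{The class $\F$}
Let $\F\subset\mathcal L^\infty$, and let $\mathcal N(\epsilon)$ be the least number of $|\cdot|_\infty$-balls of radius $\epsilon$ that cover $\F$. We keep only part of the requirements of \cite{BHJ}.

\begin{assumption}\label{H class}
For some $c_0>0$:
\begin{enumerate}
\item[(i)] $\F$ contains $0$, $c_0$ and $c_0b$, and is stable under $f\mapsto-f$ and $f\mapsto c_0\mu f$;
\item[(ii)] for $f\in\F$ and $t\in[0,T]$, there is $\mathsf u_tf\in\F$ with $\mathsf u_tf(s,a)=f(t,a+t-s)$ for all $s\leq t$ and $a\geq0$;
\item[(iii)] $\F$ has diameter at most $1$, and $\ent=\int_0^1\log(1+\mathcal N(\epsilon))d\epsilon<\infty$.
\end{enumerate}
\end{assumption}

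In particular $|f|_\infty\leq1$ on $\F$, and $c_0\leq1$. The quantities to be controlled are
\begin{align*}
\W_w^N(\F)_t&=\sup_{f\in\F}\big\langle Z_t^N-g_t,\,w(t-\cdot)f_t\big\rangle,\\
\W_{w_1,w_2}^N(\F)_T&=\sup_{f\in\F}\int_0^Tw_1(t)\big\langle Z_t^N-g_t,\,w_2(t-\cdot)f_t\big\rangle dt.
\end{align*}
Since $\F=-\F$, we may insert absolute values. Since $\F$ is separable, all suprema over $\F$ below reduce to countable ones and are measurable, jointly with $t$. The weights $w_1,w_2$ may depend on $N$. They satisfy $0<|w_i|_1<\infty$, and $w_1$ vanishes outside $[0,T]$.

\subsubsection*{Concentration properties}

\begin{defi}[{\cite[Definition 4]{BHJ}}]
Nonnegative random variables $X^N$ are mildly concentrated at order $r_N$, where $0<r_N\to0$, if for all large $N$,
\begin{equation}\label{eq tail}
\PP\big(X^N\geq(1+u)r_N\big)\leq(e^u-1)^{-1}\quad\text{for all }u>0.
\end{equation}
\end{defi}

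\begin{assumption}\label{H initial}
The variables $|w_2|_{1,\infty}^{-1}\max_{v\in\{1,w_2,|w_2|\}}\W_v^N(\F)_0$ are mildly concentrated at order $r_N$.
\end{assumption}

\begin{thm}\label{thm main}
Let Assumptions \ref{H model}, \ref{H class} and \ref{H initial} hold, and set $\varepsilon_N=\max(r_N,N^{-1/2})$. Suppose that for some $\kappa>0$,
\begin{equation}\label{eq width}
|w_2|_\infty\leq\kappa\,(N\varepsilon_N)^2|w_2|_1.
\end{equation}
Then
$$|w_2|_{1,\infty}^{-1}\W_{w_2}^N(\F)_T\quad\text{and}\quad\big(|w_1|_{1,\infty}|w_2|_{1,\infty}\big)^{-1}\W_{w_1,w_2}^N(\F)_T$$
are mildly concentrated at order $C\varepsilon_N$. The constant $C$, given in Section \ref{sec completion}, is an explicit continuous function of $\ent$, $T$, $|b|_\infty$, $|g_0|_1$, $|g_0|_\infty$, $|w_2|_1$, $c_0$ and $\kappa$. It can be taken independent of $N$ when $|w_2|_1$ is bounded.
\end{thm}

Let us compare this with \cite[Theorem 6]{BHJ}.

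{\bf 1)} For $w_2\geq0$, Assumption \ref{H initial} is exactly \cite[Assumption 5]{BHJ}. For a signed $w_2$ we have added $v=|w_2|$. Without this addition the conclusion can fail (Section \ref{sec sign}); the compensator bound in \cite[Section 6.2, Step 4]{BHJ} is derived for nonnegative weights. The addition costs nothing for kernels and independent ancestors (Section \ref{sec iid}). The sign of $w_1$ is arbitrary.

{\bf 2)} In place of \eqref{eq width}, the printed statement has
\begin{equation}\label{eq printed}
|w_2|_\infty\lesssim\max(N^{1/2},r_N^{-1})|w_2|_1,
\end{equation}
while its proof uses $|w_2|_\infty\lesssim\min(N^{1/2},r_N^{-1})|w_2|_1$, see \cite[Section 6.3, Step 5]{BHJ}. As $(N\varepsilon_N)^2\geq N$, the latter condition always implies \eqref{eq width}, and so does \eqref{eq printed} when $r_N\gtrsim N^{-1}$. For every other sequence $r_N$, condition \eqref{eq printed} is insufficient (Section \ref{sec narrow}).

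{\bf 3)} We assume nothing on the support of $w_2$, and no almost sure bound on the initial mass. For $r_N=N^{-1/2}$, condition \eqref{eq width} allows bandwidths down to $N^{-1}$ instead of $N^{-1/2}$. The proof also shows that $|w_1|_{1,\infty}$ can be replaced by $|w_1|_1$. The constant of \cite{BHJ} depends on $c_0$ and on the implied constant in \eqref{eq printed} as well, see Steps 1 and 5 of its Section 6.3.

\medskip

The theorem follows from an estimate that requires neither Assumption \ref{H initial} nor \eqref{eq width}. For an integrable weight $w$, of any sign, set
$$V_w^N=\big\langle Z_0^N,\;w(-\cdot)^2+|w|_2^2\big\rangle.$$
We use the constants
$$A=7(1+\beta)^{1/2}e^{\beta T},\qquad C_1=c_0^{-1}e^{3T/c_0},\qquad C_2=6A\big(1+6\,\ent\big).$$

\begin{prop}\label{prop main}
Under Assumptions \ref{H model} and \ref{H class}, for every $N\geq1$, $t\in[0,T]$ and integrable weight $w$,
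\begin{align*}
\|\W_w^N(\F)_t\|_\psi\leq\;&C_1\big(\|\W_w^N(\F)_0\|_\psi+|w|_1\|\W_1^N(\F)_0\|_\psi\big)\\
&+C_2\big(N^{-1/2}\|V_w^N\|_\psi^{1/2}+N^{-1}|w|_\infty\big).
\end{align*}
\end{prop}

\section{Proof of Theorem \ref{thm main}}\label{sec proof}

Assumptions \ref{H model} and \ref{H class} are in force. Inserting the conditional mean, we have
\begin{equation}\label{eq split}
\W_w^N(\F)_t\leq D_w(t)+\sup_{f\in\F}|\xi(f)|,
\end{equation}
where
$$D_w(t)=\sup_{f\in\F}\big|\big\langle\overline Z_t^N-g_t,\,w(t-\cdot)f_t\big\rangle\big|,\qquad\xi(f)=\big\langle Z_t^N-\overline Z_t^N,\,w(t-\cdot)f_t\big\rangle.$$

\subsection{Stability of the conditional mean}

\begin{lem}\label{lem mean}
We have $D_w(t)\leq C_1\big(\W_w^N(\F)_0+|w|_1\W_1^N(\F)_0\big)$.
\end{lem}

\begin{proof}
Apply \eqref{eq mild} to $\nu=\overline Z^N-g$ and $\varphi=w(t-\cdot)f_t$, with $f\in\F$. Its right-hand side reads
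$$\big\langle\nu_0,w(-\cdot)(\mathsf u_tf)_0\big\rangle+\int_0^t\Big(w(s)f_t(t-s)\langle\nu_s,b_s\rangle-\big\langle\nu_s,w(s-\cdot)(\mu\,\mathsf u_tf)_s\big\rangle\Big)ds.$$
The functions $\mathsf u_tf$, $c_0b$ and $c_0\mu\,\mathsf u_tf$ belong to $\F$, and $|f|_\infty\leq1$. Hence, for every weight $w$,
$$D_w(t)\leq D_w(0)+c_0^{-1}\int_0^t\big(|w(s)|D_1(s)+D_w(s)\big)ds.$$
Given $Z_0^N$, these functions are bounded on $[0,T]$. For $w=1$, Gr\"onwall's lemma gives $D_1(s)\leq e^{2T/c_0}D_1(0)$. For integrable $w$ it then gives
$$D_w(t)\leq e^{T/c_0}\big(D_w(0)+c_0^{-1}e^{2T/c_0}|w|_1D_1(0)\big).$$
We conclude since $\overline Z_0^N=Z_0^N$ and $c_0\leq1$.
\end{proof}

\subsection{Stability of the stochastic term}

\subsubsection*{One family}
In $w(t-a)$, the argument $t-a$ is the individual's date of birth. This is why the law of the birth times in a Yule tree suffices.

\begin{lem}\label{lem family}
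Let $f\in\mathcal L^\infty$ with $|f|_\infty\leq1$. Let $X_i$ be the contribution of the $i$-th ancestor and its descendants to $\langle NZ_t^N,w(t-\cdot)f_t\rangle$. If $|\lambda|\,|w|_\infty\leq A^{-1}$, then
$$\E_0\big[X_i^2e^{|\lambda X_i|}\big]\leq A^2\big(w(-a_i)^2+|w|_2^2\big).$$
\end{lem}

\begin{proof}
Let $\tau_1<\dots<\tau_J$ be the birth times in the $i$-th Yule tree up to time $T$, and let $\tau_0=-a_i$. Whichever individuals are discarded or die, $|X_i|\leq\sum_{j=0}^J|w(\tau_j)|$. Set $p=e^{-\beta T}$, so that $A^{-1}\leq p/2$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{eq CS}
X_i^2e^{|\lambda X_i|}\leq(J+1)e^{p(J+1)/2}\sum_{j=0}^Jw(\tau_j)^2.
\end{equation}
A Yule tree of size $j$ grows at rate $j\beta$. The probability of exactly $k$ births, at times $s_1<\dots<s_k$, therefore has density
$$k!\,\beta^k\exp\Big(-\beta T-\beta\sum_{j=1}^k(T-s_j)\Big)=p\,k!\prod_{j=1}^k\rho(s_j),\qquad\rho(s)=\beta e^{-\beta(T-s)}.$$
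This expression is symmetric, $\rho\leq\beta$ on $[0,T]$, and $\int_0^T\rho=1-p$. So $\{J=k\}$ has probability $p(1-p)^k$, and for $k\geq1$,
$$\E_0\Big[{\bf 1}_{\{J=k\}}\sum_{j=1}^kw(\tau_j)^2\Big]=pk(1-p)^{k-1}\int_0^Tw^2\rho\leq\beta pk(1-p)^{k-1}|w|_2^2.$$
Let $x=(1-p)e^{p/2}\leq(1-p)/(1-p/2)\leq1-p/2$. Summing over $k$ in \eqref{eq CS}, we obtain
$$\E_0\big[X_i^2e^{|\lambda X_i|}\big]\leq\frac{pe^{p/2}}{(1-x)^2}\,w(-a_i)^2+\frac{2\beta pe^p}{(1-x)^3}\,|w|_2^2.$$
The two coefficients are at most $4e^{1/2}/p$ and $16e\beta/p^2$, hence at most $A^2$.
\end{proof}

\subsubsection*{The sum of the families}

\begin{lem}\label{lem sum}
Let $R=A\big(N^{-1/2}\|V_w^N\|_\psi^{1/2}+N^{-1}|w|_\infty\big)$. Then $\|\xi(f)\|_\psi\leq2R|f|_\infty$ for every $f\in\mathcal L^\infty$.
\end{lem}

\begin{proof}
We may assume $|f|_\infty=1$ and $0<R<\infty$. The inequalities $e^y\leq1+y+y^2e^{|y|}$ and $1+z\leq e^z$ give
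\begin{equation}\label{eq taylor}
\E_0\big[e^{\lambda(X_i-\E_0[X_i])}\big]\leq\exp\big(\lambda^2\E_0[X_i^2e^{|\lambda X_i|}]\big).
\end{equation}
Now $N\xi(f)=\sum_{i=1}^n(X_i-\E_0[X_i])$, and the terms are independent given $Z_0^N$. Lemma \ref{lem family} applies to $\lambda=\pm(NR)^{-1}$, because $NR\geq A|w|_\infty$. Multiplying \eqref{eq taylor} over $i$ yields
$$\E_0\big[e^{\pm\xi(f)/R}\big]\leq\exp\Big(\frac{A^2V_w^N}{NR^2}\Big).$$
The right-hand side has expectation at most $2$, because $NR^2/A^2\geq\|V_w^N\|_\psi$. Thus $\E[e^{|\xi(f)|/R}]\leq4$, and we apply \eqref{eq jensen}.
\end{proof}

\subsubsection*{The supremum over $\F$}

\begin{lem}\label{lem chain}
Let $\xi$ be a random continuous linear form on $\mathcal L^\infty$ such that $\|\xi(f)\|_\psi\leq S|f|_\infty$ for all $f$, where $S>0$. Then
$$\big\|\sup_{f\in\F}|\xi(f)|\big\|_\psi\leq3S\big(1+6\,\ent\big).$$
\end{lem}

\begin{proof}
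For $k\geq1$, cover $\F$ by $n_k=\mathcal N(2^{-k})$ balls of radius $2^{-k}$, and let $\pi_kf$ be the centre of one that contains $f$. Set $\pi_0f=0$. As $f$ ranges over $\F$, the difference $\pi_kf-\pi_{k-1}f$ takes at most $n_k^2$ values, all of norm at most $3\cdot2^{-k}$. Bounding a maximum of exponentials by their sum, we see that
$$Y_k=\frac{2^k}{3S}\max_{f\in\F}|\xi(\pi_kf-\pi_{k-1}f)|\quad\text{satisfies}\quad\E[e^{Y_k}]\leq2n_k^2.$$
By telescoping and continuity, $\sup_{\F}|\xi|\leq3S\sum_{k\geq1}2^{-k}Y_k$. H\"older's inequality with exponents $2^k$, together with monotone convergence, gives
$$\E\Big[\exp\Big(\frac{\sup_{\F}|\xi|}{3S}\Big)\Big]\leq\prod_{k\geq1}(2n_k^2)^{2^{-k}}\leq2e^{4\ent}\leq2^{1+6\ent}.$$
The second inequality holds because $2^{-k}\log n_k\leq2\int_{2^{-k-1}}^{2^{-k}}\log\mathcal N(\epsilon)d\epsilon$. We conclude by \eqref{eq jensen}.
\end{proof}

Proposition \ref{prop main} is trivial for $w=0$. Otherwise it follows from \eqref{eq split}, Lemma \ref{lem mean}, and Lemmas \ref{lem sum} and \ref{lem chain} with $S=2R$.

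\subsection{Completion of the proof}\label{sec completion}

\noindent{\bf Step 1)} Mild concentration amounts to a bound on $\|\cdot\|_\psi$. If $\|X^N\|_\psi\leq r_N$, Markov's inequality bounds the probability in \eqref{eq tail} by $2e^{-1-u}$, so \eqref{eq tail} holds. Conversely, $\min(1,(e^u-1)^{-1})\leq2e^{-u}$, so \eqref{eq tail} implies $\PP(X^N\geq xr_N)\leq2e^{1-x}$ for all $x\geq0$. Then
$$\E\big[e^{X^N/(7r_N)}\big]\leq1+\tfrac17\int_0^\infty e^{x/7}\,2e^{1-x}dx=1+\tfrac e3\leq2,$$
that is, $\|X^N\|_\psi\leq7r_N$.

\medskip

\noindent{\bf Step 2)} Write $w=w_2$, $\sigma=|w|_{1,\infty}$ and $G=|g_0|_\infty+|g_0|_1$. For large $N$, Assumption \ref{H initial} and condition \eqref{eq width} give
\begin{equation}\label{eq inputs}
\max_{v\in\{1,w,|w|\}}\|\W_v^N(\F)_0\|_\psi\leq7\sigma\varepsilon_N\quad\text{and}\quad N^{-1}|w|_\infty\leq\sqrt\kappa\,\sigma\varepsilon_N.
\end{equation}
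Using $w^2\leq|w|_\infty|w|$, and then $c_0\in\F$ to replace $Z_0^N$ by $g_0$, we have
\begin{align*}
V_w^N&\leq|w|_\infty\big\langle Z_0^N,\,|w(-\cdot)|+|w|_1\big\rangle\\
&\leq G\sigma^2+c_0^{-1}|w|_\infty\big(\W_{|w|}^N(\F)_0+|w|_1\W_1^N(\F)_0\big).
\end{align*}
By \eqref{eq inputs} and $N^{-1}\leq\varepsilon_N^2$, it follows that
$$N^{-1}\|V_w^N\|_\psi\leq C_3\,\sigma^2\varepsilon_N^2,\qquad C_3=2G+7c_0^{-1}\sqrt\kappa\,(1+|w|_1).$$
Proposition \ref{prop main} now yields
\begin{equation}\label{eq uniform}
\sup_{0\leq t\leq T}\|\W_{w_2}^N(\F)_t\|_\psi\leq C_4\,\sigma\varepsilon_N,\qquad C_4=7C_1(1+|w|_1)+C_2\big(\sqrt{C_3}+\sqrt\kappa\big).
\end{equation}

\medskip

\noindent{\bf Step 3)} We have $\W_{w_1,w_2}^N(\F)_T\leq\int_0^T|w_1(t)|\,\W_{w_2}^N(\F)_t\,dt$. Jensen's inequality for the probability measure $|w_1(t)|dt/|w_1|_1$ and \eqref{eq uniform} give
$$\E\Big[\exp\Big(\frac{\W_{w_1,w_2}^N(\F)_T}{|w_1|_1C_4\sigma\varepsilon_N}\Big)\Big]\leq\int_0^T\frac{|w_1(t)|}{|w_1|_1}\,\E\Big[\exp\Big(\frac{\W_{w_2}^N(\F)_t}{C_4\sigma\varepsilon_N}\Big)\Big]dt\leq2.$$
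Finally $|w_1|_1\leq\sqrt T\,|w_1|_{1,\infty}$. By Step 1), both assertions of Theorem \ref{thm main} hold with $C=\max(1,\sqrt T)\,C_4$. \qed

\section{Appendix}\label{sec appendix}

We justify remarks {\bf 1)} and {\bf 2)} after Theorem \ref{thm main}. In both counterexamples, $T=1$, $g_0={\bf 1}_{[0,1]}$, there are $N$ ancestors, and $b,\mu$ are constants in $\{0,1\}$. The class $\F$ consists of the constants in $[-\frac12,\frac12]$, so that
$$\W_w^N(\F)_t=\tfrac12\big|\langle Z_t^N-g_t,w(t-\cdot)\rangle\big|.$$
With $c_0=\frac12$, this class meets all the requirements of \cite{BHJ}.\footnote{The shifts of \cite[Assumption 2]{BHJ} are understood to preserve constants. If constants were extended by zero before shifting, $\F$ would contain $(s,a)\mapsto c_0{\bf 1}_{\{s\leq t\}}$ for every $t$, and $\ent$ would never be finite.}

\subsection{Weights that change sign}\label{sec sign}
Take $b=0$, $\mu=1$, $r_N=h=N^{-1/2}$ and
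$$w_2(-a)=h^{-1}\big({\bf 1}_{[0,h)}(a)-{\bf 1}_{[h,2h)}(a)\big).$$
For large $N$, place $m=\lfloor N^{3/4}\rfloor$ ancestors in each of $[0,h)$ and $[h,2h)$, and space the others evenly in $[2h,1]$. Then $Z_0^N\to g_0$ narrowly, $\W_1^N(\F)_0=\W_{w_2}^N(\F)_0=0$, $|w_2|_1=2$, and \eqref{eq printed} holds. All the printed hypotheses of \cite[Theorem 6]{BHJ} are thus satisfied.

The numbers $B,B'$ of survivors at time $1$ in the two groups are independent and binomial with parameters $(m,e^{-1})$. Since $\langle g_1,w_2(1-\cdot)\rangle=0$,
$$N^{1/2}|w_2|_{1,\infty}^{-1}\W_{w_2}^N(\F)_1=\frac{|B-B'|}{2\sqrt2\,N^{1/4}}.$$
By the central limit theorem, $N^{-3/8}(B-B')$ has a nondegenerate Gaussian limit. The displayed quantity therefore tends to infinity in probability, which rules out mild concentration at order $CN^{-1/2}$.

\subsection{Initial rates below $N^{-1}$}\label{sec narrow}
Suppose that $x_N=Nr_N\to0$ along a subsequence, to which we restrict ourselves. Then $\varepsilon_N=N^{-1/2}$ for large $N$. Take $b=1$, $\mu=0$, $a_i=i/N$ and $w_2=r_N^{-1}{\bf 1}_{(0,r_N]}$. This weight is nonnegative and satisfies \eqref{eq printed}, and again $\W_1^N(\F)_0=\W_{w_2}^N(\F)_0=0$.

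Let $x_N\leq\frac14$. Since $g(s,0)=e^s$, we have $\langle g_1,w_2(1-\cdot)\rangle=(e^{r_N}-1)/r_N\leq2$. A birth occurs in $(0,r_N]$ with probability $1-e^{-x_N}\geq x_N/2$. On that event $\langle Z_1^N,w_2(1-\cdot)\rangle\geq x_N^{-1}$, and so
$$N^{1/2}|w_2|_{1,\infty}^{-1}\W_{w_2}^N(\F)_1\geq\tfrac12x_N^{1/2}(x_N^{-1}-2)\geq\tfrac14x_N^{-1/2}.$$
Mild concentration at order $CN^{-1/2}$ would imply
$$\tfrac12x_N\leq\Big(\exp\big(\tfrac1{4C}x_N^{-1/2}-1\big)-1\Big)^{-1}$$
for large $N$, which is false as $x_N\to0$.

\subsection{Independent ancestors}\label{sec iid}
Let $a_1,\dots,a_N$ be independent with density $g_0$, and let Assumption \ref{H class} hold. Suppose that $|w_2|_\infty\lesssim N|w_2|_1$ and $|w_2|_{1,\infty}\gtrsim1$. This covers kernels of any sign with bandwidth in $[N^{-1},1]$. We check that Assumption \ref{H initial} holds with $r_N$ a constant multiple of $N^{-1/2}$.

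For $v\in\{1,w_2,|w_2|\}$, set
$$R_v=N^{-1/2}\langle g_0,v(-\cdot)^2\rangle^{1/2}+N^{-1}|v|_\infty\lesssim N^{-1/2}|w_2|_{1,\infty},$$
and let $\xi(f)=\langle Z_0^N-g_0,v(-\cdot)f_0\rangle$. For $|f|_\infty\leq1$, apply \eqref{eq taylor}, with $\E$ in place of $\E_0$, to $X_i=v(-a_i)f_0(a_i)$ and $\lambda=\pm(NR_v)^{-1}$. As $|\lambda X_i|\leq1$, we obtain $\E[e^{\pm\xi(f)/R_v}]\leq e^e\leq2^4$, hence $\|\xi(f)\|_\psi\leq5R_v$ by \eqref{eq jensen}. Lemma \ref{lem chain} gives $\|\W_v^N(\F)_0\|_\psi\lesssim R_v$. It remains to sum over the three weights $v$ and to use Step 1) of Section \ref{sec completion}.

\end{document}
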